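\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Qp}{\bQ_p}
\newcommand{\Zp}{\bZ_p}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\Qpb}{\overline{\bQ}_p}
\newcommand{\Zpb}{\overline{\bZ}_p}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Chab}{Chab}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Thue equations, lattices, and Chabauty-Coleman]
{Thue equations, lattices, and the method of Chabauty-Coleman}
\author{Claude}
\date{Autonomous unpublished manuscript}

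\begin{abstract}
Let $N(F,h)$ be the number of coprime integer solutions of $F(x,y)=h$,
where $F$ is a binary form of degree $n$. Suppose that the associated
curve has genus $g\ge 2$ and Mordell-Weil rank less than $g$.
Lorenzini and Tucker proved that $N(F,h)\le 2n^3-2n-3$. We give a short
proof that uses neither resolution of singularities nor quotients of
models. The solutions lie in at most $n$ lattices of $\Zp^2$. On each
lattice the equation becomes $G(a,b)=1$ with $G$ integral, and Euler's
identity shows that this equation is smooth over $\Zp$. The argument
works at every odd prime not dividing $n$, and a suitable choice of
prime gives $N(F,h)\le 3n^2-2n$ under the same hypotheses.
\end{abstract}

\maketitle

Let $F\in\bZ[x,y]$ be a form of degree $n$ and content $1$, and let $h$
be an integer for which $hz^n-F(x,y)$ is absolutely irreducible. Write
$X/\bQ$ for the normalization of the plane curve $hz^n=F(x,y)$, $J$ for
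its jacobian, and $r$ for the rank of $J(\bQ)$. We allow $F$ to have
repeated factors. If it has $s$ distinct roots in $\bP^1$, of
multiplicities $n_1,\dots,n_s$, then $X$ has $f_i:=\gcd(n,n_i)$
geometric points above the $i$-th root. By Riemann-Hurwitz, its genus
$g$ satisfies
\begin{equation}\label{eq.genus}
2g-2=n(s-2)-\sum_{i=1}^s f_i .
\end{equation}
Throughout, $g\ge2$. Hence $n\ge 4$ and $s\ge3$.

Let $N(F,h)$ count the pairs of coprime integers with $F(x,y)=h$.
Erd\H os, Stewart and Tijdeman asked whether $N(F,h)$ admits a bound
involving only $n$ (see \cite{Ste}). Diophantine approximation gives
the following.

\medskip\noindent
{\bf Theorem} (Bombieri-Schmidt, \cite{BS}). {\it If $F$ is irreducible
and $h$ has $t$ distinct prime factors, then $N(F,h)\le Cn^{t+1}$ with
$C$ an absolute constant.}
\medskip

For a fixed squarefree $F$ and all large $n$-th power-free $h$,
Silverman \cite{Sil} bounded $N(F,h)$ in terms of $n$ and $r$. When the
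rank is small, no restriction on $h$ is needed.

\medskip\noindent
{\bf Theorem} (Lorenzini-Tucker, \cite{LT}). {\it If $r<g$, then
$N(F,h)\le 2n^3-2n-3$.}
\medskip

Stoll \cite[Theorem 1.3]{Sto} later obtained a much smaller bound when
$h$ is $n$-th power-free and has a large prime factor not dividing the
discriminant of $F$. For arbitrary curves, the number of rational points
is $O(g^2)$ when $r\le g-3$ \cite{KRZB}, and is always at most
$c(g)^{r+1}$ \cite{DGH}. These results do not contain the theorem of
Lorenzini and Tucker, and we know of no proof of it besides the original
one. We give here a simpler proof, which also lowers the bound.

\medskip\noindent
{\bf Theorem} (\ref{thm.main} and \ref{thm.quad}). {\it If the Chabauty
rank of $X$ at some prime $p$ with $n<p<2n$ is less than $g$, and in
particular if $r<g$, then
$$N(F,h)\le n^3+3n^2-2n-3\le 2n^3-2n-3.$$
If $r<g$, then moreover $N(F,h)\le 3n^2-2n$.}
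\medskip

The hard case in \cite{LT} is that of a prime $p$ dividing $h$ modulo
which roots of $F$ collide. There the solutions are sorted according to
their nearest root, and smooth affine pieces of a normal model are built
over the splitting field of $F$. To return to $\Qp$, one takes a Galois
quotient, resolves its singularities by Viehweg's theory, and counts the
components of multiplicity one in a regular model.

We keep the sorting by nearest root, but use it to define lattices in
$\Zp^2$. Each lattice gives a smooth affine curve that is already
defined over $\Zp$, so nothing has to be descended or resolved. Since
the method of Chabauty-Coleman does not need a proper model, it applies
to these curves directly.

Neither ingredient is new in itself. Passing to sublattices to remove a
prime from $h$ is an idea of Lagrange, used for Thue equations in
\cite{BS}, \cite{Ste} and \cite{Thu}. The count of zeros in a residue
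class is that of Coleman \cite{Col}, as refined in \cite{LT} and
\cite[\S6]{Sto}. We prove both in the form needed, and use no statement
from \cite{LT}.

The first section treats the method of Chabauty-Coleman. The second
constructs the lattices and completes the proof of the theorem of
Lorenzini and Tucker. The third gives the quadratic bound, as well as
the four case-by-case estimates that accompany the theorem in
\cite{LT}. One of these, a bound for $|X(\bQ)|$ when $p\mid h$, is
obtained only if $F$ is squarefree or $n\nmid v_p(h)$. In the remaining
case we prove a weaker bound, and we show in \ref{rem.gap} that the
original argument does not cover that case either. No bound for $N(F,h)$
is affected. Comparisons with \cite{LT} refer to its version of May 2000.

\section{The method of Chabauty-Coleman on smooth charts}

Fix an odd prime $p$. Let $v$ be the valuation of $\Qpb$ with $v(p)=1$,
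let $\Zpb$ be its valuation ring, and let $\fm$ be the maximal ideal.
Let $K\subset\Qpb$ be a finite extension of $\Qp$, with ring of integers
$\cO$, uniformizer $\pi$ and ramification index $e$. Only $K=\Qp$ is
needed for the main theorem.

The {\it Chabauty rank} $\Chab(X,p)$ is the dimension of the $\Qp$-span
of the image of $J(\bQ)$ under the homomorphism
$\log:J(\Qp)\to\Lie(J_{\Qp})$. It is at most $r$. In this section we
assume that $\Chab(X,p)<g$. Choose a nonzero invariant differential
$\eta$ on $J_{\Qp}$ such that $\lambda:=\langle\eta,\log(\cdot)\rangle$
vanishes on $J(\bQ)$. Its pull-back under $P\mapsto[P-P_0]$ is a nonzero
regular differential $\omega$ on $X_{\Qp}$, independent of $P_0$. It has
$2g-2$ zeros in $X(\Qpb)$, counted with multiplicity.

We use three textbook facts.
\begin{enumerate}[\rm (i)]
\item The N\'eron model $\cJ/\cO$ of $J_K$ is a smooth group scheme such
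that, for every smooth $\cO$-scheme $\cS$, each morphism $\cS_K\to J_K$
extends to $\cS\to\cJ$ \cite[Ch.~1]{BLR}.
\item The logarithm is compatible with extension of $K$. On the kernel
of reduction in $\cJ(\cO)=J(K)$, the function $\lambda$ is given by the
formal primitive of $\eta$ in the coordinates of the formal group of
$\cJ$ \cite[III, \S7]{Bou}.
\item A series $\sum b_\ell T^\ell\in\cO[[T]]$ whose first unit
coefficient is $b_m$ has $m$ zeros in $\fm$, counted with multiplicity
(Weierstrass). A nonzero series $\sum c_\ell Z^\ell\in K[[Z]]$ with
$c_\ell\to0$ has at most $M$ zeros in $\cO$, where $M$ is the last index
at which $v(c_\ell)$ is minimal (Strassmann). See \cite[Ch.~IV]{Kob}.
\end{enumerate}

A {\it chart} over $\cO$ is a smooth separated $\cO$-scheme $\cS$ of
finite type whose generic fiber is an open subscheme of $X_K$. Thus
$\cS(\Zpb)\subset X(\Qpb)$, and we call charts {\it disjoint} if these
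subsets are pairwise disjoint. A {\it residue class} of $\cS$ is a fiber
of the reduction map $\cS(\Zpb)\to\cS(\overline{\mathbb F}_p)$.

\begin{thm}\label{thm.chab}
Assume that $\Chab(X,p)<g$, and let $\cS_1,\dots,\cS_k$ be disjoint
charts over $\Zp$. Then
$$\Bigl|X(\bQ)\cap\bigcup_i\cS_i(\Zp)\Bigr|\le
\sum_i|\cS_i(\Fp)|+\frac{p-1}{p-2}\,(2g-2).$$
\end{thm}

We first consider a single residue class.

\begin{lem}\label{lem.local}
Let $D$ be a residue class of a chart $\cS/\cO$. Suppose that $D$ meets
$X(\bQ)$ and contains exactly $m$ zeros of $\omega$, counted with
multiplicity. Then there is an integer $M\ge|D\cap X(\bQ)|$ such that
$$M-1\le m+e\,v(M).$$
\end{lem}

\begin{proof}
Take $P_0\in D\cap X(\bQ)$. It is a section of $\cS$. Choose an \'etale
coordinate $T$ near its reduction, with $T(P_0)=0$. By Hensel's lemma,
$T$ identifies $D$ with $\fm$ and $D\cap X(K)$ with $\pi\cO$. The
function $\omega/dT$ is regular on the generic fiber of an affine
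neighborhood, so it lies in $\cO[[T]][1/p]$. After scaling $\eta$ by an
element of $K^*$, we may therefore write
$$\omega=\sum_{\ell\ge1}a_\ell T^{\ell-1}\,dT,\qquad a_\ell\in\cO,$$
with some $a_\ell$ a unit. By (iii), the first unit is $a_{m+1}$.

By (i), the map $P\mapsto[P-P_0]$ extends to $\cS\to\cJ$. It sends $P_0$
to the zero section. Hence it sends $D\cap X(K)$ into the kernel of
reduction, and is given there by $g$ series in $T\cO[[T]]$. By (ii), on
$D\cap X(K)$ the function $\lambda([P-P_0])$ is the formal primitive of
$\omega$. With $T=\pi Z$, this reads
$$\lambda([P-P_0])=\sum_{\ell\ge1}c_\ell Z^\ell,\qquad
c_\ell=\frac{a_\ell\pi^\ell}{\ell}.$$
This series vanishes on $D\cap X(\bQ)$. Let $M$ be the last index at
which $v(c_\ell)$ is minimal. Then $|D\cap X(\bQ)|\le M$ by (iii), and
\[ M/e-v(M)\le v(c_M)\le v(c_{m+1})\le (m+1)/e. \qedhere\]
\end{proof}

\begin{proof}[Proof of \ref{thm.chab}]
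Apply the lemma with $K=\Qp$. Since $M\ge p^{v(M)}\ge1+(p-1)v(M)$, we
get $M-1\le m+(M-1)/(p-1)$, that is,
$$M\le 1+\frac{p-1}{p-2}\,m.$$
Sum over the residue classes that meet $X(\bQ)$. There are at most
$\sum_i|\cS_i(\Fp)|$ of them. They are pairwise disjoint, so together
they contain at most $2g-2$ zeros of $\omega$.
\end{proof}

\section{Constructing charts from lattices}

Call a vector of $\Zpb^2$ {\it primitive} if one of its coordinates is a
unit, and write $[P,Q]:=\det(P,Q)$. For primitive $P,Q,R$, the identity
$[P,R]\,Q=[Q,R]\,P+[P,Q]\,R$ gives
\begin{equation}\label{eq.ultra}
v[P,R]\ge\min(v[P,Q],\,v[Q,R]).
\end{equation}
Represent the roots of $F$ by primitive vectors $R_1,\dots,R_s$. Then
$F(P)=c\prod_j[P,R_j]^{n_j}$, where $c$ is a unit by Gauss's lemma.

\begin{prop}\label{pro.charts}
Suppose that $p\nmid n$. The primitive solutions $P\in\Zp^2$ of $F(P)=h$
are covered by at most $s$ disjoint charts of the form
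$$\cS_G:=\Spec\Zp[a,b]/(G(a,b)-1),$$
with $G\in\Zp[a,b]$ a form of degree $n$. One chart suffices if
$p\nmid h$. Each of them satisfies $|\cS_G(\Fp)|\le d(p+1)$, where
$d:=\gcd(n,p-1)$.
\end{prop}

\begin{proof}
On any $\cS_G$, Euler's identity reads
$a\,\partial_aG+b\,\partial_bG=n$. As $n$ is a unit, $\cS_G$ is smooth
over $\Zp$. On each of the $p+1$ lines through the origin of $\Fp^2$,
the equation $G=1$ takes the form $\gamma t^n=1$ and has at most $d$
solutions. This proves the last assertion. If $p\nmid h$, take $G=F/h$.

In general, say that a primitive solution $P$ has {\it type $i$} if
$v[P,R_i]\ge v[P,R_j]$ for all $j$. For each type $i$ that occurs,
choose a solution $P_i$ of that type with $v[P_i,R_i]$ minimal. (These
valuations lie in a discrete set of nonnegative numbers.) Put
$$\Lambda_i:=\{P\in\Zp^2\mid v[P,R_j]\ge v[P_i,R_j]\text{ for all }j\}.$$
Since $F(P_i)\ne0$, this is a submodule of finite index in $\Zp^2$. It
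contains every solution $P$ of type $i$. Indeed,
$v[P,R_i]\ge v[P_i,R_i]\ge v[P_i,R_j]$, so \eqref{eq.ultra} gives
$$v[P,R_j]\ge\min(v[P,R_i],\,v[R_i,P_i],\,v[P_i,R_j])=v[P_i,R_j].$$

Let $E,E'$ be a basis of $\Lambda_i$. Since $h=F(P_i)$, we have
\begin{equation}\label{eq.G}
G_i(a,b):=\frac{F(aE+bE')}{h}
=\prod_j\left(\frac{[aE+bE',R_j]}{[P_i,R_j]}\right)^{n_j}.
\end{equation}
The coefficients of $G_i$ lie in $\Qp$, and each linear factor on the
right has integral coefficients by the definition of $\Lambda_i$. Hence
$G_i\in\Zp[a,b]$. The map $(a,b)\mapsto aE+bE'$ identifies the generic
fiber of $\cS_{G_i}$ with the smooth affine curve $F=h$. So $\cS_{G_i}$
is a chart, and it contains all solutions of type $i$.

Finally, at a point $P=aE+bE'$ of $\cS_{G_i}(\Zpb)$, the factors in
\eqref{eq.G} are integral and have product $1$. They are therefore
units, and $v[P,R_j]=v[P_i,R_j]$ for all $j$. Thus $P$ determines
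$\Lambda_i$. Keeping one chart for each distinct lattice, we obtain
disjoint charts.
\end{proof}

We come to the main theorem. Let $N(F,h,p)$ be the number of solutions
of $F(x,y)=h$ in $\bZ_{(p)}^2$ with $x,y$ not both divisible by $p$.
Clearly $N(F,h)\le N(F,h,p)$.

\begin{thm}\label{thm.main}
Let $p$ be an odd prime with $p\nmid n$ and $\Chab(X,p)<g$, and let
$d=\gcd(n,p-1)$. Then
\begin{equation}\label{eq.main}
N(F,h,p)\le s\,d\,(p+1)+\frac{p-1}{p-2}\,(2g-2),
\end{equation}
and the factor $s$ may be omitted if $p\nmid h$. If $n<p<2n$, then
$$N(F,h)\le n^3+3n^2-2n-3\le 2n^3-2n-3.$$
In particular, this last bound holds whenever $r<g$.
\end{thm}

\begin{proof}
For \eqref{eq.main}, apply \ref{thm.chab} to the charts of
\ref{pro.charts}.

Now let $n<p<2n$. If $d=n$, then $p=n+1$. Otherwise $d\le n/2$ and
$p+1\le 2n$. In both cases,
\begin{equation}\label{eq.est1}
d(p+1)\le n(n+2).
\end{equation}
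By \eqref{eq.genus}, $2g-2\le n(s-2)-s<(n-1)(s-2)\le(p-2)(s-2)$. Hence
\begin{equation}\label{eq.est2}
\left\lfloor\frac{p-1}{p-2}\,(2g-2)\right\rfloor\le 2g+s-5\le n(s-2)-3.
\end{equation}
Since $s\le n$, we find $N(F,h)\le n^2(n+2)+n(n-2)-3$, as claimed. If
$r<g$, then $\Chab(X,p)<g$ for every $p$, and Bertrand's postulate
supplies a prime between $n$ and $2n$.
\end{proof}

\section{Some refinements}

The inequality \eqref{eq.main} does not require $p>n$. When $r<g$, we
may therefore choose $p$ so as to make $d(p+1)$ small.

\begin{thm}\label{thm.quad}
If $r<g$, then $N(F,h)\le 3n^2-2n$. If moreover $3\nmid n$, then
$N(F,h)\le 2n^2+2n$.
\end{thm}

\begin{proof}
We have $s\le n$ and $2g-2\le n(n-3)$. So for every odd prime
$p\nmid n$, \eqref{eq.main} gives $N(F,h)\le nB$ with
$$B:=d(p+1)+\frac{p-1}{p-2}\,(n-3).$$
If $3\nmid n$, take $p=3$. Then $d\le2$ and $B\le 2n+2\le 3n-2$.

If $3\mid n$ and $n=2^k+1$, then $k$ is odd, so $5\nmid n$. Take $p=5$.
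Then $d=1$ and $B=4n/3+2\le 3n-2$.

Otherwise $n-1=pm$ for some prime $p\ge5$. Then $d$ divides
$n-(p-1)m=m+1$, so
$$B\le 2n-3+p+\frac{n-1}{p}+\frac{n-3}{p-2}.$$
The right side is a convex function of $p$ on $[5,n-1]$. At $p=n-1$ it
equals $3n-2$. At $p=5$ it equals $(38n+12)/15$, which is at most $3n-2$
because $n\ge6$.
\end{proof}

We turn to the case-by-case estimates of \cite{LT}. Say that $p$ is
{\it good for $F$} if the $s$ roots of $F$ have distinct reductions in
$\bP^1(\overline{\mathbb F}_p)$. This is the condition written
$p\nmid d^*(F)$ in \cite{LT}, read in coordinates for which $F(1,0)$ is
prime to $p$.

\begin{thm}\label{thm.cases}
Let $p$ be a prime with $n<p<2n$ and $\Chab(X,p)<g$.
\begin{enumerate}[\rm a)]
\item If $p$ is good for $F$ and $n\mid v(h)$, for instance if
$p\nmid h$, then $|X(\bQ)|\le 2g+s-5+2n(n-1)$.
\item If $p$ is good for $F$, and either $n\nmid v(h)$ or $F$ is
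squarefree, then $|X(\bQ)|\le 2g-5+2sn$.
\item If $p\nmid h$, then $N(F,h,p)\le 2g+s-5+n(2n-1)$.
\item In all cases, $N(F,h,p)\le 2g+s-5+sn(2n-1)$.
\end{enumerate}
\end{thm}

Parts a) and b) concern all rational points, so they need a proper
chart. The usual local description of a tame cover provides one.

\begin{lem}\label{lem.proper}
Let $p\nmid n$ be good for $F$. Let $K/\Qp$ be totally ramified of
degree $e$, with $n\mid e\,v(h)$. Then the normalization $\cX$ of
$\bP^1_{\cO}$ in the cover $(x:y):X_K\to\bP^1_K$ is a proper chart. Above
a point of $\bP^1(\Fp)$, it has at most $f_i$ points over $\Fp$ if that
point is the reduction of $R_i$, and at most $d=\gcd(n,p-1)$ if it is
not the reduction of a root.
\end{lem}

\begin{proof}
After rescaling $z$, we may assume that $h$ is a unit. The roots of $F$
have distinct reductions, so they are fixed by inertia and defined over
an unramified extension. Consider a geometric point of the special fiber
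of $\bP^1_\cO$. On an \'etale neighborhood, with a suitable coordinate
$t$, the cover is $z^n=ut^\nu$ with $u$ a unit. Here $\nu=n_i$ at the
reduction of $R_i$, and $\nu=0$ elsewhere.

Normalization commutes with \'etale base change and $p\nmid n$. We may
thus assume that $u=1$ and that the base contains the $n$-th roots of
unity. Put $f=\gcd(n,\nu)$. The normalization of $z^n=t^\nu$ is a
disjoint union of $f$ affine lines, each parametrized by $t=T^{n/f}$,
$z=\zeta T^{\nu/f}$ with $\zeta^n=1$. So $\cX$ is smooth, and it has $f$
geometric points above the given point. Above a point of $\bP^1(\Fp)$
that is not the reduction of a root, the fiber is $z^n=\gamma$ with
$\gamma\in\Fp^*$, and has at most $d$ rational points.
\end{proof}

\begin{proof}[Proof of \ref{thm.cases}]
Parts c) and d) follow from \ref{thm.main}, \eqref{eq.est1} and
\eqref{eq.est2}, since $n+2\le 2n-1$.

For a), use \ref{lem.proper} with $K=\Qp$. As $n_i<n$, we have
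$f_i\le n/2$, and so
$$|\cX(\Fp)|\le\max(d,n/2)\,(p+1)\le n(n+2)\le 2n(n-1).$$
Now apply \ref{thm.chab} and \eqref{eq.est2}.

When $s=n$, the bound in a) is smaller than the bound in b). So in b) we
may assume that $n$ does not divide $w:=v(h)$. Following Stoll
\cite{Sto}, we work over a ramified field. Let $e=n/\gcd(n,w)$, and use
the chart $\cX$ over $K=\Qp(p^{1/e})$.

A point of $X(\bQ)$ gives an equation $F(P)=hz^n$ with $P\in\Zp^2$
primitive and $z\in\Qp$. Since $n\nmid w$, the value $F(P)$ is not a
unit, so $P$ has the same reduction in $\bP^1$ as some $R_i$. For each
$i$, the rational points concerned lie in at most $f_i$ residue classes.
For a class meeting $X(\bQ)$, take $m$ and $M$ as in \ref{lem.local},
and put $k=v(M)$. Then
$$2(M-1)\le 2m+2ek\qquad\text{and}\qquad M-1\ge(n+1)^k-1.$$

If $e\le n/2$, then $2ek\le nk\le M-1$, and therefore $M\le 2m+1$.

If $e=n$, then the inequality $(n+1)^k-1\ge(2k-1)n$ gives
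$2ek\le M-1+n$, and therefore $M\le 2m+1+n$. We need this estimate only
for the roots with $f_i=1$. Indeed, $R_i$ is the only root with the same
reduction as $P$, so it is defined over $\Qp$. If $F(P)\neq0$, then
$w+n\,v(z)=n_i\,v[P,R_i]\in n_i\bZ$, so $f_i$ divides $\gcd(n,w)=1$.
Thus a root with $f_i>1$ contributes at most the $f_i$ points of $X$
lying above it.

In both cases, summing and using \eqref{eq.genus} gives
\[|X(\bQ)|\le\sum_if_i+2(2g-2)+sn=2g-2+2sn-2n\le 2g-5+2sn.\qedhere\]
\end{proof}

\begin{rem}\label{rem.gap}
In \cite{LT}, the bound b) is stated whenever $p$ is good for $F$ and
$p\mid h$. If $n\mid v(h)$ and $F$ has a repeated factor, we have proved
only the bound a). The argument of \cite{LT} does not give b) in this
case either. It lets inertia multiply $\sqrt[n]{h}$ by a primitive
$n$-th root of unity, and deduces that $X(\Qp)$ meets at most $sp$
residue classes of the minimal regular model. When $n\mid v(h)$, inertia
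acts trivially, and that conclusion can be false. For example, take
$$p=13,\qquad F=x^3y^6(x^3-6y^3),\qquad h=-5\cdot13^{12}.$$
Here $n=12$, $s=5$, and $p$ is good for $F$. The special fiber of the
smooth model contains the points $(x:1:z)$ with $x^3\in\{1,5\}$ and
$z\in{\mathbb F}_{13}^*$. Since $5=7^3$ in ${\mathbb F}_{13}$, there are
$72$ of these over ${\mathbb F}_{13}$. All of them lift to
$X(\bQ_{13})$, whereas $sp=65$. We do not know whether b) itself always
holds in the excluded case.
\end{rem}

\end{document}
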